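\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\DeclareMathOperator{\rank}{rank}

\title{Minimally non-$2$-colorable hypergraphs of fixed deficiency\\
can be recognized in deterministic polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2007, Kullmann conjectured that, for every fixed $k$, the minimally non-$2$-colorable hypergraphs with $n$ vertices and $n+k$ edges can be recognized in polynomial time.
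The case $k=0$ is equivalent to the even directed cycle problem.
We confirm the conjecture for all $k$ by a deterministic algorithm, which also recognizes the $L$-matrices with $k$ more columns than rows.
\end{abstract}

\section{Introduction}

Hypergraphs and digraphs are finite throughout, and our algorithms are deterministic.
A hypergraph is \emph{$2$-colorable} if its vertices can be colored with two colors so that every edge contains both.
It is \emph{minimally non-$2$-colorable} if it has no isolated vertices, is not $2$-colorable, and becomes $2$-colorable when any edge is deleted.
Its \emph{deficiency} is the number of edges minus the number of vertices.

Lov\'asz~\cite{Lov} showed that deciding $2$-colorability is NP-complete.
Seymour~\cite{Sey} proved that a minimally non-$2$-colorable hypergraph has nonnegative deficiency, and that those of deficiency zero correspond to strongly connected digraphs without even directed cycles.
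Such digraphs can be recognized in polynomial time, by the solution of P\'olya's permanent problem due to Robertson, Seymour, and Thomas~\cite{RST} and to McCuaig~\cite{McC04}.

More is known for ordinary satisfiability.
Kullmann~\cite{Kul00} and Fleischner, Kullmann, and Szeider~\cite{FKS} showed that minimally unsatisfiable formulas with $n$ variables and $n+k$ clauses can be recognized in polynomial time for each $k$ (see also~\cite{Sze}).
Their algorithms do not carry over to coloring, since every edge gives rise to two clauses.
Kullmann conjectured that the result does.

\begin{conjecture}[{\cite{Kul07}; see also \cite[Conjecture 11.12.1]{KBK} and \cite{KZ}}]\label{conj:K}
For every integer $k\ge0$, the minimally non-$2$-colorable hypergraphs of deficiency $k$ can be recognized in polynomial time.
\end{conjecture}

As far as we know, no deterministic polynomial-time algorithm was known for any $k\ge1$.

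We work in a more general setting.
A \emph{formula} is a family of \emph{clauses}, each a set of Boolean literals.
In this paper an assignment \emph{satisfies} a clause if it makes some literal of the clause true and some literal false, so satisfiability always means not-all-equal satisfiability.
A hypergraph is a formula without negations.
The \emph{maximum deficiency} of a formula is the largest difference between the number of clauses in a subfamily and the number of variables occurring in it.
By Hall's theorem, this is the number of clauses left over by a maximum matching between the clauses and the variables they contain.

\begin{theorem}\label{thm:main}
For every $k\ge0$, there is a deterministic polynomial-time algorithm that decides whether a formula of maximum deficiency at most $k$ is satisfiable.
\end{theorem}

\begin{corollary}\label{cor:hyper}
Conjecture~\ref{conj:K} is true.
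\end{corollary}

A real matrix is an \emph{$L$-matrix} if every matrix with the same sign pattern has linearly independent rows~\cite{BS}.
Recognizing $L$-matrices is coNP-complete~\cite{KLM}, and the square case is again equivalent to the even cycle problem.

\begin{corollary}\label{cor:L}
For every $k\ge0$, there is a deterministic polynomial-time algorithm that decides whether an $n\times(n+k)$ matrix with entries in $\{0,1,-1\}$ is an $L$-matrix.
\end{corollary}

Our argument resembles the proof of Kwon, Park, and Sano~\cite{KPS} that cubic graphs have four total dominating sets covering each vertex at most twice.
They use a structure theorem of McCuaig~\cite{McC00} to find a piece of the Heawood graph in a minimal counterexample.
They then show that this piece can match any colors required on its boundary.
For us, a counterexample is an input on which a certain polynomial is nonzero but vanishes at all the points we test.
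The structure theorem is the directed grid theorem of Kawarabayashi and Kreutzer~\cite{KK}, and the flexible piece is a part of a wall that realizes a generic matrix on its boundary (Lemma~\ref{lem:flex}).
Flexibility has to be understood in this algebraic sense, as a digraph with a large wall need not even have two disjoint even cycles~\cite{GKKW}.

Two ideas are borrowed.
Our polynomial is a Chevalley--Warning sum of a variant of the hypergraph polynomial of Ramamurthi and West~\cite{RW}; related computations in characteristic two give randomized algorithms for shortest even cycles~\cite{BHK} and for Pfaffian orientations~\cite{PS}.
Testing a polynomial at the points that differ from a well-chosen point in few coordinates is a method of Shpilka and Volkovich~\cite{SV}.

Applied to open neighborhoods, Theorem~\ref{thm:main} decides whether a graph has two disjoint total dominating sets, provided that every vertex set $X$ has at least $|X|-k$ neighbors.
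The degree of our running time grows very quickly with $k$, and we do not try to optimize it.

\section{Preliminaries}

\subsection{Basic observations}

Paths and cycles are directed.
For vertex sets $Y,Y'$ of a digraph $D$, let $\kappa_D(Y,Y')$ be the largest number of pairwise vertex-disjoint paths from $Y$ to $Y'$.
By Menger's theorem, it is the least size of a vertex set that \emph{separates} $Y$ from $Y'$, that is, meets every such path.

In a \emph{labeled digraph}, every arc has a label in $\F_2$.
A map $\xi$ from the vertices to $\F_2$ \emph{satisfies} an arc $uv$ if $\xi_u+\xi_v$ equals its label.
It is a \emph{solution} if every vertex is the tail of a satisfied arc.

\begin{proposition}\label{prop:even}
One can decide in polynomial time whether a labeled digraph has a solution.
\end{proposition}

\begin{proof}
Following satisfied arcs from any vertex leads to a cycle with label sum zero.
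Conversely, suppose that every terminal strong component contains such a cycle.
We satisfy one of these cycles in each terminal component and extend the values backwards along arcs, which gives a solution.
Now replace the arcs labeled $0$ and $1$ by paths of length two and three, respectively.
The cycles with label sum zero become the even cycles, whose existence can be decided in polynomial time~\cite{McC04,RST}.
\end{proof}

A \emph{network} is a loopless labeled digraph $D$ on $V\cup\{t\}$ in which no arc leaves $t$, exactly two arcs leave each $v\in V$, and every vertex can reach $t$.
The arcs leaving $v$ are numbered $0$ and $1$, and their heads $v^0,v^1$ may coincide.
We write $N(v)=\{v^0,v^1\}$ and $N(I)=\bigcup_{v\in I}N(v)$.
A \emph{solution} of a network is a map $\xi$ with $\xi_t=0$ such that every $v\in V$ is the tail of a satisfied arc.
It is \emph{rooted} if every vertex can reach $t$ along satisfied arcs.
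A \emph{precoloring} prescribes $\xi$ on a subset of $V$.

\begin{proposition}\label{prop:reduce}
Fix $k$. Given a formula of maximum deficiency at most $k$, one can construct in polynomial time a list of networks, each with a precoloring of at most $6k$ vertices, with the following properties.
\begin{enumerate}
\item[\textup{(i)}] If some precoloring on the list extends to a solution, then the formula is satisfiable.
\item[\textup{(ii)}] If the formula is satisfiable, then some precoloring on the list extends to a rooted solution.
\end{enumerate}
\end{proposition}

\begin{proof}
Discard the clauses that contain two complementary literals, and take a maximum matching between clauses and variables.
Define a labeled digraph $D_0$ on the variables as follows.
If $v$ is matched to a clause, join $v$ to every other variable $u$ of that clause by an arc that is satisfied exactly when the literals of $v$ and $u$ have different values.
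If $v$ is unmatched, give it a loop labeled $0$.
The solutions of $D_0$ are the assignments that satisfy all matched clauses.
We test whether there is one by Proposition~\ref{prop:even}, and if not, we return the empty list.

Otherwise, consider all triples $(R,X,\alpha)$ with $R\subseteq X\subseteq V(D_0)$, $|X|\le6k$ and $\alpha\colon X\to\F_2$ such that $\alpha$ satisfies every unmatched clause, $\alpha$ satisfies an arc from each vertex of $R$ into $X$, and every vertex of $X$ can reach $R$.
For each triple, let $V$ be the set of vertices outside $R$ that can reach $R$.
Keep the arcs from $V$ to $V\cup R$.
Redirect each arc with head $r\in R$ to a new vertex $t$, adding $\alpha_r$ to its label.
Delete all vertices outside $V\cup\{t\}$, and precolor $X\setminus R$ by $\alpha$.
We first check (i) and (ii), ignoring the condition on out-degrees.

For (i), combine the given solution on $V$ with $\alpha$ on $R$.
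No arc of $D_0$ goes from the remaining vertices to $V\cup R$, so on these vertices we may use any solution of $D_0$.
The result satisfies the formula.

For (ii), let $\xi$ satisfy the formula, and select a satisfied arc leaving each vertex of $D_0$.
Some set $X_0$ of at most $2k$ variables already satisfies the unmatched clauses under $\xi$.
From $X_0$ the selected arcs lead to at most $2k$ cycles.
Let $R$ contain one vertex of each, let $X$ consist of $X_0$, $R$ and the heads of the selected arcs leaving $R$, and let $\alpha=\xi|_X$.
Keep $\xi$ on the vertices reachable from $X_0$ along selected arcs, and extend it backwards along arcs to the rest of $V$.
This gives a rooted solution.

Finally, we adjust the out-degrees.
If only one arc leaves $v$, duplicate it.
If more than two arcs leave $v$, move the tails of all but one of them to a new vertex $v'$, add an arc $vv'$ labeled $0$, and repeat.
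A solution of the new digraph restricts to a solution of the old one.
Given a rooted solution of the old digraph, choose a spanning tree of satisfied arcs directed towards $t$.
If the tree uses one of the moved arcs, put $\xi_{v'}=\xi_v$, and otherwise choose $\xi_{v'}$ to satisfy any moved arc.
The resulting solution is rooted.
\end{proof}

\subsection{A polynomial that detects rooted solutions}\label{sec:poly}

Let $\K$ be the algebraic closure of $\F_2$.
A property holds at a \emph{generic} point of an affine space over $\K$ if it holds outside the zero set of some nonzero polynomial.
We use the standard fact that if a rational map between affine spaces has a surjective differential at some point of its domain, then a generic point of the target lies in its image.
The submatrix of $M$ with rows $I$ and columns $J$ is denoted by $M[I,J]$.

Fix a network $D$ with $|V|=n$ and a precoloring of a set $X$ with $|X|\le q$.
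For affine functions $\ell_v\colon\K^V\to\K$, one for each $v\in V$, define
\[
 \Phi\bigl((\ell_v)_{v\in V}\bigr)=\sum_{\xi}\ \prod_{v\in V}\ell_v(\xi),
\]
where $\xi$ runs over the vectors in $\F_2^V$ that extend the precoloring.
Note that $\Phi$ is linear in each $\ell_v$.

\begin{lemma}\label{lem:phi}
For fixed $q$, the value of $\Phi$ can be computed with polynomially many field operations.
If it is nonzero, then the $n\times n$ matrix $M$ of linear coefficients of the functions $\ell_v$ has nullity at most $2q$.
\end{lemma}

\begin{proof}
After substituting the prescribed values, write $\ell_v=M_{v*}+\sum_{u\in V\setminus X}M_{vu}\xi_u$.
Expanding the product gives a term $\prod_vM_{v\pi(v)}$, times a monomial in $\xi$, for each map $\pi\colon V\to(V\setminus X)\cup\{*\}$.
The sum of that monomial over all $\xi$ is $1$ if the image of $\pi$ contains $V\setminus X$, and is $0$ otherwise.

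For a map $\pi$ of the first kind, let $Y$ be the set of vertices that are sent to $*$ or share their image with another vertex, and let $Y'=\pi(Y)\setminus\{*\}$.
Then $\pi$ is a bijection from $V\setminus Y$ to $V\setminus(X\cup Y')$, so $|Y|=|X|+|Y'|$.
Since $|Y|\ge2|Y'|$, we get $|Y|\le2q$.
Group the maps by $Y$ and $\pi|_Y$.
Permanents and determinants agree in characteristic two, so each group contributes
\[
 \det M[V\setminus Y,\,V\setminus(X\cup Y')]\ \prod_{v\in Y}M_{v\pi(v)}.
\]
There are polynomially many groups, and each of these minors has order at least $n-2q$.
\end{proof}

For $v\in V$ and $i\in\{0,1\}$, let $\ell_v^i=\xi_v+\xi_{v^i}+c_v^i+1$, where $c_v^i$ is the label of arc $i$ at $v$ and $\xi_t=0$.
On $\F_2^V$, this function is $1$ if the arc is satisfied and $0$ if not.
For $p\in\K^V$, put
\[
 \ell_v(p)=\ell_v^0+p_v(\ell_v^0+\ell_v^1)
 \qquad\text{and}\qquad
 G(p)=\Phi\bigl((\ell_v(p))_{v\in V}\bigr).
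\]
Then $G$ is a polynomial over $\F_2$ of degree at most one in each $p_v$.

\begin{proposition}\label{prop:G}
If the precoloring extends to no solution, then $G=0$. If it extends to a rooted solution, then $G\ne0$.
\end{proposition}

\begin{proof}
If $\xi$ is not a solution, then $\ell_v^0(\xi)=\ell_v^1(\xi)=0$ for some $v$, and $\xi$ contributes nothing.
Given a rooted solution, let $p\in\{0,1\}^V$ select a spanning tree of satisfied arcs directed towards $t$.
No other $\xi$ satisfies all arcs of this tree, so $G(p)=1$.
\end{proof}

The difficulty is to test $G$ for zero deterministically.
We will play Lemma~\ref{lem:phi} against the following source of large nullity.

\begin{lemma}\label{lem:diag}
Let $d\ge0$ and $s=(d+1)^2$. There is a nonzero polynomial $g$ on $\K^{s\times s}$ such that, whenever $g(M)\ne0$, some diagonal matrix $Z$ makes the nullity of $Z+M$ larger than $d$.
\end{lemma}

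\begin{proof}
Index the rows and columns by the pairs $(i,j)$ with $0\le i,j\le d$.
Let $K_1$ and $K_2$ be the $s\times(d+1)$ matrices whose rows $(i,j)$ are the $i$th and the $j$th unit vector, respectively.
Choose a matrix $M_0$ of nullity $d+1$ with $K_1^{\mathsf T}M_0=0$ and $M_0K_2=0$.
Consider the map $(Z,M_1,M_2)\mapsto Z+M_1M_0M_2$, with $Z$ diagonal.
The image of its differential at $(0,\Id,\Id)$ is spanned by the diagonal matrices and the matrices $M$ with $K_1^{\mathsf T}MK_2=0$.
The entries of $K_1^{\mathsf T}ZK_2$ are exactly the $s$ diagonal entries of $Z$, so the differential is surjective.
Hence a generic matrix has the form $Z+M_1M_0M_2$.
\end{proof}

\subsection{Ranks and disjoint paths}

Let $e_v$ be the unit row vector of $v\in V$, let $e_t=0$, and put $\delta_v=e_{v^0}+e_{v^1}$.
Let $A=A(p)$ be the matrix of linear coefficients of the functions $\ell_v(p)$.
Its row $v$ is
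\[
 e_v+(1+p_v)e_{v^0}+p_ve_{v^1},
\]
and we regard $1+p_v$ and $p_v$ as the \emph{weights} of the two arcs leaving $v$.
When $A$ is nonsingular, let $H=H(p)$ be its inverse, and let $B=B(p)$ be the matrix whose row $v$ is $\delta_vH$.
With the convention $H_{tv}=0$, we have $B_{uv}=H_{u^0v}+H_{u^1v}$.

A spanning subdigraph $D'$ of $D$ is \emph{admissible} if every vertex can reach $t$ in $D'$.
Let $\Pi(D')$ be the affine space of all $p$ that give weight zero to the arcs outside $D'$.
At a point that selects a spanning tree directed towards $t$, the matrix $A$ is unitriangular in a suitable order.
So all principal submatrices of $A$ are nonsingular at a generic point of $\Pi(D')$.
For $I,J\subseteq V$, let $\rho(I,J)$ be the rank of $B[I,J]$ at a generic point of $\Pi(D)=\K^V$.
The next two lemmas adapt Mason's linear representation of disjoint paths~\cite{Mas} to the matrix $B$.

\begin{lemma}\label{lem:upper}
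We have $\rho(I,J)\le\kappa_D(N(I),J)$.
If a single vertex separates $N(u)$ from $\{v,t\}$, then $\rho(\{u\},\{v\})=0$.
\end{lemma}

\begin{proof}
Let $X$ separate $N(I)$ from $J$, and let $V_0$ be the set of vertices of $V$ reachable from $N(I)$ in $D-X$.
Then $V_0\cap J=\emptyset$, and every arc with tail in $V_0$ has its head in $V_0\cup X\cup\{t\}$.
Hence
\[
 A[V_0,V_0]\,H[V_0,J]=A[V_0,X\cap V]\,H[X\cap V,J].
\]
For generic $p$, the rows of $H[N(I),J]$ are therefore combinations of those of $H[X,J]$.
This proves the first statement.
For the second, take $I=\{u\}$, $J=\{v\}$ and $X=\{z\}$, where $z$ is the separating vertex.
Now $N(u)\cup N(V_0)\subseteq V_0\cup\{z\}$.
The weights at each vertex sum to one, so the unique solution of the displayed system is $H_{xv}=H_{zv}$ for all $x\in V_0$.
Thus $B_{uv}=0$.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $D'$ be admissible and let $I,J\subseteq V$. At a generic point of $\Pi(D')$, the following hold.
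\begin{enumerate}
\item[\textup{(i)}] $\rank H[I,J]\ge\kappa_{D'}(I,J)$.
\item[\textup{(ii)}] If $\kappa_{D'}(N(u),J\cup\{t\})=2$ for all $u\in I$, then $\rank B[I,J]\ge\frac12\kappa_{D'}(N(I),J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
First give the arcs of $D'$ generic weights, with no condition on their sums.
Let $\Omega$ be the weighted adjacency matrix on $V\cup\{t\}$, and let $T=(\Id+\Omega)^{-1}$.
Then
\begin{equation}\label{eq:T}
 \rank T[Y,Y']\ge\kappa_{D'}(Y,Y'),
\end{equation}
since weight one on a system of disjoint paths and zero elsewhere produces an identity submatrix.
To \emph{rescale} by a nowhere zero vector $\varphi$ is to multiply the weight of each arc $xy$ by $\varphi_y/\varphi_x$.
This multiplies $T_{xy}$ by $\varphi_y/\varphi_x$.
If $(\Omega\varphi)_v=\varphi_v$, then the new weights at $v$ sum to one.

For (i), rescale by column $t$ of $T$, which is nowhere zero by~\eqref{eq:T}.
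This gives a point of $\Pi(D')$ at which $H$ is the rescaled matrix $T[V,V]$, and (i) follows from~\eqref{eq:T}.

For (ii), let $R=J\cup\{t\}$, and delete the arcs leaving $J$ before defining $\Omega$ and $T$.
Inequality~\eqref{eq:T} remains true for $Y'=R$.
Let $T_x\in\K^R$ be row $x$ of $T$ restricted to $R$.
For $u\in I$, the vectors $T_{u^0}$ and $T_{u^1}$ span a plane $\Lambda_u$, and the sum of these planes has dimension at least $\kappa_{D'}(N(I),J)$.
So we can choose $u_1,\dots,u_\sigma\in I$ with $\sigma\ge\frac12\kappa_{D'}(N(I),J)$ such that each $\Lambda_{u_j}$ meets the sum of the earlier planes in dimension at most one.

Let $\eta\in\K^R$ be generic, and put $\varphi_x=T_x\cdot\eta$.
This vector is nowhere zero and satisfies $(\Omega\varphi)_v=\varphi_v$ for $v\notin R$.
The vector $T_{u^0}/\varphi_{u^0}+T_{u^1}/\varphi_{u^1}$ is a nonzero element of $\Lambda_u$ orthogonal to $\eta$.
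For $u=u_j$ it lies outside the sum of the earlier planes, as $\eta$ is generic.
Hence, after rescaling by $\varphi$, the vectors $T_{u^0}+T_{u^1}$ with $u\in I$ have rank at least $\sigma$.
The same then holds when the weights outside $R$ come from a generic point of $\Pi(D')$.

For such weights the entries of each $T_x$ sum to one.
The entries of $T_{u^0}+T_{u^1}$ thus sum to zero, and deleting the coordinate $t$ preserves the rank.
Moreover, $AH=\Id$ gives $H[V,J]=T[V,J]\,H[J,J]$, and $H[J,J]$ is nonsingular by (i).
Therefore $\rank B[I,J]\ge\sigma$.
\end{proof}

\subsection{A flexible piece of a wall}\label{sec:wall}

Let $\mathcal S_m$ be the affine space of $m\times m$ matrices over $\K$ with all row sums equal to one.
For $i\ne j$, let $E_{ij}(\theta)\in\mathcal S_m$ be the identity matrix with row $i$ replaced by $(1+\theta)e_i+\theta e_j$.

\begin{lemma}\label{lem:word}
For every $m\ge2$, there are $\lambda=\lambda(m)$ and pairs $(i_1,j_1),\dots,(i_\lambda,j_\lambda)$ with $|i_l-j_l|=1$ such that a generic member of $\mathcal S_m$ has the form $E_{i_1j_1}(\theta_1)\cdots E_{i_\lambda j_\lambda}(\theta_\lambda)$.
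\end{lemma}

\begin{proof}
Left multiplication by $E_{ij}(\theta)$ moves row $i$ along the line through rows $i$ and $j$.
Three such moves exchange two adjacent rows, namely $(x,y)\to(z,y)\to(z,x)\to(y,x)$, where $z$ is a third point of that line.
By conjugation, each $E_{ij}(\theta)$ is a product along a fixed sequence of adjacent pairs.
The product of the matrices $E_{ij}(\theta_{ij})$ over all $i\ne j$ defines a map to $\mathcal S_m$ whose differential at $0$ is bijective.
\end{proof}

A \emph{wall} of order $w$ is the union of disjoint cycles $C_1,\dots,C_w$ and disjoint paths $P_1,\dots,P_{2w}$ with the following properties.
Each $C_i\cap P_j$ is a path with at least one arc, and each $C_i$ meets $P_1,\dots,P_{2w}$ in this cyclic order.
For odd $j$, the path $P_j$ runs from $C_1$ to $C_w$, meeting the cycles in increasing order, and for even $j$ it runs from $C_w$ to $C_1$, meeting them in decreasing order.
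The ends of the paths $C_i\cap P_j$ are the \emph{nails}.
A \emph{rung} is a minimal subpath of some $P_j$ that joins two consecutive cycles.

We use two known results. The definition of directed tree-width will not be needed.

\begin{theorem}[{\cite[Theorems 1.2 and 7.1]{KK}; see also \cite{KKKX}}]\label{thm:KK}
The digraphs without a wall of order $w$ have bounded directed tree-width.
Moreover, there is an integer $f(w)\ge w$ with the following property.
Let $U$ be a set of $f(w)$ vertices of a digraph $D$ that is \emph{well-linked}, meaning that $\kappa_D(Y,Y')=|Y|$ for all $Y,Y'\subseteq U$ of equal size.
Then $D$ contains a wall of order $w$ such that $\kappa_D(U,Y)=\kappa_D(Y,U)=w$ for every set $Y$ of $w$ nails.
\end{theorem}

\begin{theorem}[\cite{JRST}]\label{thm:JRST}
In a digraph of bounded directed tree-width, one can find in polynomial time internally disjoint paths joining a bounded number of prescribed pairs of vertices, if they exist.
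\end{theorem}

Fix $m\ge2$ and $\lambda=\lambda(m)$, and consider a wall of order $w\ge m$ in a digraph $D$.
We use only the cycles $C_1,\dots,C_m$ and the rungs between them.
Form $\lfloor w/(\lambda+2)\rfloor$ disjoint groups of $2\lambda+4$ consecutive paths $P_j$, and within one group rename the paths $P_{-1},P_0,\dots,P_{2\lambda+2}$.
Let $Q_i$ be the subpath of $C_i$ from the last vertex of $C_i\cap P_0$ to the first vertex of $C_i\cap P_{2\lambda+1}$.
The \emph{fence} $F$ of the group is the union of $Q_1,\dots,Q_m$ and the rungs of $P_1,\dots,P_{2\lambda}$.
Let $\In$ and $\Out$ be the sets of first and last vertices of the paths $Q_i$.
Let $F^+\supseteq F$ consist of the rungs of all paths of the group, together with the subpaths of the cycles $C_i$ from $C_i\cap P_{-1}$ to $C_i\cap P_{2\lambda+2}$ inclusive.

The digraphs $F^+$ of different fences are disjoint.
On each side of $F$, the group has two further paths, and they run in opposite directions. Hence
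\begin{equation}\label{eq:plus}
 \text{for all $x\in V(F)$ and $i\le m$, there are paths in $F^+$ from $x$ to $C_i$ and from $C_i$ to $x$.}
\end{equation}
Let $D_F$ be obtained from $D$ by deleting the first arc of every rung of $F$, and every arc outside $F$ that has its tail in $V(F)\setminus\Out$ or its head in $V(F)\setminus\In$.
The cycles $C_1,\dots,C_m$ survive in $D_F$, as does every arc with no end in $F$.

\begin{lemma}\label{lem:reroute}
If $c\le m$ and $\kappa_D(Y,Y')\ge c$, then $\kappa_{D_F}(Y,Y')\ge c$ for all but at most $4m^2$ fences~$F$.
\end{lemma}

\begin{proof}
Suppose that more than $4m^2$ fences fail.
For each of them, let $X_F$ be a set of fewer than $c$ vertices separating $Y$ from $Y'$ in $D_F$.
Draw an arc from $F$ to another such fence $F'$ if $X_F$ meets $F'^+$.
All out-degrees are less than $m$, so the underlying graph is $(2m-1)$-colorable and has an independent set $\mathcal F$ of $2m+1$ fences.

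Take $c$ disjoint paths from $Y$ to $Y'$ in $D$.
On each path that meets $\bigcup\mathcal F$, mark the first and the last vertex in $\bigcup\mathcal F$.
Some $F\in\mathcal F$ has no marked vertex, and one of the paths avoids $X_F$.
This path is not contained in $D_F$, so it meets $F$.
Its two marked vertices lie in fences $F',F''\in\mathcal F\setminus\{F\}$.
Choose $i\le m$ such that $C_i$ avoids $X_F$.
By~\eqref{eq:plus}, the part between the marked vertices can be replaced by a walk in $F'^+\cup C_i\cup F''^+$.
This gives a walk from $Y$ to $Y'$ in $D_F-X_F$, a contradiction.
\end{proof}

The rerouting lemma lets us find the wall of Theorem~\ref{thm:KK} without looking into the proof of that theorem.

\begin{corollary}\label{cor:find}
Fix $w\ge2$. Given a well-linked set $U$ of $f(w)$ vertices in a digraph $D$, one can find in polynomial time a wall of order $w$ with $\kappa_D(U,V(C_i))\ge w$ and $\kappa_D(V(C_i),U)\ge w$ for all $i$.
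\end{corollary}

\begin{proof}
Delete arcs as long as $U$ remains well-linked, and call the result $D'$.
Suppose that $D'$ contains a sufficiently large wall.
Apply Lemma~\ref{lem:reroute} with $m=|U|$ to the at most $4^{|U|}$ pairs of subsets of $U$ of equal size.
It gives a fence $F$ such that $U$ is well-linked in $D'_F$, which has fewer arcs than $D'$.
This is impossible, so $D'$ has bounded directed tree-width.

For each possible placement of the nails, Theorem~\ref{thm:JRST} now finds a wall of order $w$ in $D'$ with these nails, if there is one.
The last property in Theorem~\ref{thm:KK} depends only on the nails.
So one of the walls found is as required, and it is identified by computing maximum flows.
\end{proof}

Now let $D$ be a network, and let $V_F$ be the set of vertices of $V$ that can reach $t$ in $D_F$.
Let $D_F^*$ consist of the arcs of $D_F$ with both ends in $V_F\cup\{t\}$ and all arcs of $D$ with tail outside $V_F$.
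Then $D_F^*$ is admissible.
The following lemma is the flexibility of a fence that we need.

\begin{lemma}\label{lem:flex}
Suppose that $V(F)\subseteq V_F$, and let $I_1\subseteq V$ be a set of $s+1$ vertices with $I_1\cup N(I_1)\subseteq(V_F\setminus V(F))\cup\{t\}$.
Let $b\in\Pi(D_F^*)$ be a point at which $A$ is nonsingular and both $B[I_1,\In]$ and $H[\Out,I_1]$ have rank $s+1$.
Then, for every nonzero polynomial $g$ on $\K^{s\times s}$, there are an $s$-element set $I\subseteq I_1$ and a point $p$, differing from $b$ in at most $\lambda$ coordinates, such that $A(p)$ is nonsingular and $g(B(p)[I,I])\ne0$.
\end{lemma}

\begin{proof}
Take the pairs $(i_l,j_l)$ of Lemma~\ref{lem:word}.
One of $P_{2l-1}$ and $P_{2l}$ has a rung from $C_{i_l}$ to $C_{j_l}$.
Add $\theta_l$ to the coordinate of $b$ at the first vertex of this rung, for each $l$, and call the resulting point $p(\theta)$.
At that vertex, the arc of the rung now has weight $\theta_l$ and the arc of $Q_{i_l}$ has weight $1+\theta_l$.

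The rows of $A(p(\theta))$ indexed by $V_F$ vanish outside $V_F$, so we may restrict to $V_F$.
Since $F$ is acyclic, we can eliminate the vertices of $F$ outside $\In\cup\Out$ by taking a Schur complement.
Let $V^\circ$ be the set of remaining vertices.
In the Schur complement, the rows indexed by $\In$ are the linear forms
\[
 x_{\In}+Mx_{\Out},\qquad\text{where } M=E_{i_1j_1}(\theta_1)\cdots E_{i_\lambda j_\lambda}(\theta_\lambda).
\]
The other rows do not depend on $\theta$, because they involve no eliminated vertex.
Denote this matrix by $A^\circ(M)$; it is defined for all $M\in\mathcal S_m$.
Whenever $A(p(\theta))$ is nonsingular, the inverse of $A^\circ(M)$ is $H(p(\theta))[V^\circ,V^\circ]$.

Hence, for $I\subseteq I_1$, we have $B(p(\theta))[I,I]=\Psi(M)$ for a rational map $\Psi$ on $\mathcal S_m$ that is defined at $\Id$.
Its differential there is
\[
 M'\longmapsto B(b)[I,\In]\;M'\;H(b)[\Out,I],
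\]
where $M'$ ranges over the matrices with row sums zero.
The vectors $x\,H(b)[\Out,I_1]$, where the entries of $x$ sum to zero, form a space of dimension at least $s$.
Choose an $s$-element set $I$ such that this space projects onto $\K^I$.
As $B(b)[I,\In]$ has rank $s$, the differential is then surjective.
So $g\circ\Psi$ is a nonzero rational function on $\mathcal S_m$.
By Lemma~\ref{lem:word}, the point $p(\theta)$ has the required properties for generic $\theta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{theorem}\label{thm:test}
For every $q\ge0$, there is a deterministic polynomial-time algorithm that, given a network with a precoloring of at most $q$ vertices, decides whether $G=0$.
\end{theorem}

\begin{proof}
We use the following constants, which depend only on $q$:
\[
 d=2q,\qquad s=(d+1)^2,\qquad m=2s+2,\qquad \lambda=\lambda(m),
\]
\[
 w=(\lambda+2)\bigl(4m^2(m+1)^2+3m+1\bigr),\qquad r=2f(w),\qquad h=2^{d+1}r.
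\]
Order $V$ linearly, and write $I<J$ if every element of $I$ precedes every element of $J$.
Call a subset of $V$ \emph{homogeneous} if, for its disjoint subsets $I$ and $J$, the numbers $\rho(I,J)$ and $\kappa_D(I,J)$ depend only on the pattern in which the elements of $I$ and $J$ interleave.
By Ramsey's theorem, there is a constant $\nu$ such that every set of more than $\nu$ vertices has a homogeneous subset of size~$h$.

\medskip\noindent\emph{The algorithm.}
For every well-linked set of $f(w)$ vertices, find a wall by Corollary~\ref{cor:find}.
Let $\mathcal D$ consist of $D$ and the digraphs $D_F^*$ for all fences $F$ of these walls.

A \emph{test polynomial} is $\det A$, or the product of $\det A$ and a minor of $H$ or of $B$ of order at most $h$.
It is the determinant of $A$ bordered by constant rows and columns, so it has degree at most one in each $p_v$.
If it does not vanish identically on $\Pi(D')$, it is therefore nonzero at a point of $\Pi(D')\cap\{0,1\}^V$.
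To find such a point is to choose one of at most two given vectors for each row so that the chosen vectors are independent.
This is a matroid intersection problem, solvable in polynomial time~\cite{Law}.
Let $\mathcal L$ contain one such point for each $D'\in\mathcal D$ and each test polynomial that has one, together with all unit vectors.
The size of $\mathcal L$ is polynomial in $n$.

Take a field $\F\subseteq\K$ of polynomial size with $|\F|>(n+1)|\mathcal L|$.
By interpolation over $\F$, find a polynomial curve $\gamma\colon\K\to\K^V$ of degree less than $|\mathcal L|$ through all points of $\mathcal L$.
Put
\[
 \Gamma_j(\mu,\tau)=\mu_1\gamma(\tau_1)+\dots+\mu_j\gamma(\tau_j).
\]
The image of $\Gamma_j$ contains every linear combination of $j$ points of $\mathcal L$.
The polynomial $G\circ\Gamma_{\lambda+3+\nu}$ has a bounded number of variables, and degree less than $|\F|$ in each.
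The algorithm evaluates it at all points over $\F$, using Lemma~\ref{lem:phi}, and reports $G=0$ if all values are zero.
This takes polynomial time.

Suppose for a contradiction that $G\ne0$ but $G\circ\Gamma_{\lambda+3+\nu}=0$.

\medskip\noindent\emph{A large set on which the nullity stays small.}
Let $g$ be as in Lemma~\ref{lem:diag}.
Consider the test polynomials and the polynomials $(\det A)^{\deg g}\,g(B[I,I])$ with $|I|=s$.
Let $\mathcal P$ be the set of those that do not vanish identically on the image of $\Gamma_{\lambda+3}$, and call a point of $\K^V$ \emph{good} if no member of $\mathcal P$ vanishes there.
At a good point, $A$ is nonsingular and $\rank B[I,J]=\rho(I,J)$ whenever $|I|,|J|\le h$, since $D\in\mathcal D$.
As $\mathcal P$ is finite, the image of $\Gamma_{\lambda+3}$ contains a good point $a$.

By assumption, $G(a+y)=0$ whenever $y$ has at most $\nu$ nonzero coordinates.
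Let $S_0$ be a minimal set for which the coefficient $\beta$ of $\prod_{v\in S_0}y_v$ in $G(a+y)$ is nonzero.
Then $|S_0|>\nu$, and $G(a+y)=\beta\prod_{v\in S_0}y_v$ for all $y$ supported on $S_0$.
We claim the following.
\begin{quote}
$(*)$ For every $S\subseteq S_0$, there is a good point $a'$ such that $Z+B(a')[S,S]$ has nullity at most $d$ for all diagonal matrices $Z$.
\end{quote}
Obtain $a'$ by adding to $a$ a generic vector supported on $S_0\setminus S$.
Then $a'$ is good, and $G(a'+y)=\beta'\prod_{v\in S}y_v$ for all $y$ supported on $S$, where $\beta'\ne0$.
Let $Z$ have diagonal entries $z_v$.
Evaluate $\Phi$ at the functions $z_v\ell_v(a')+\ell_v^0+\ell_v^1$ for $v\in S$ and $\ell_v(a')$ for $v\notin S$.
By multilinearity, the value is the sum, over $S'\subseteq S$, of $\prod_{v\in S\setminus S'}z_v$ times the coefficient of $\prod_{v\in S'}y_v$ in $G(a'+y)$.
So it equals $\beta'$, and by Lemma~\ref{lem:phi} the matrix $M$ of linear coefficients has nullity at most $d$.
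Row $v$ of $MH(a')$ is $z_ve_v+\delta_vH(a')$ if $v\in S$, and $e_v$ otherwise.
Thus $M$ has the same nullity as $Z+B(a')[S,S]$, which proves $(*)$.

Let $U_0\subseteq S_0$ be a homogeneous set of size $h$. We distinguish two cases.

\medskip\noindent\emph{Case 1: $\rho(I,J)<r$ for some $r$-element sets $I,J\subseteq U_0$ with $I<J$ or $J<I$.}
Reversing the order if necessary, we may assume that this holds with $J<I$, and then it holds for all such pairs.
Choose $W_1<\dots<W_{d+1}$ in $U_0$ with $|W_j|=2^{j-1}r$.
Let $S$ be their union, and let $B=B(a')$ with $a'$ as in $(*)$.
In $B[S\setminus W_j,W_j]$, the rows after $W_j$ have rank less than $r$, and there are $|W_j|-r$ rows before $W_j$.
So some column is a combination of the others.
By homogeneity, the rank left after deleting a column does not depend on the column.
Hence every column is a combination of the others.

Since $\K$ is infinite, there is a vector $x^j\in\K^S$ with support exactly $W_j$ such that $B[S,S]x^j$ vanishes outside $W_j$.
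Put $z_v=(B[S,S]x^j)_v/x^j_v$ for $v\in W_j$.
Then $x^1,\dots,x^{d+1}$ are independent vectors in the kernel of $Z+B[S,S]$, contrary to $(*)$.

\medskip\noindent\emph{Case 2: $\rho(I,J)=r$ for all $r$-element sets $I,J\subseteq U_0$ with $I<J$ or $J<I$.}
If $X$ separates such a set $I$ from $J$, then it also separates $N(I\setminus X)$ from $J$.
Lemma~\ref{lem:upper} gives $r-|X|\le\rho(I\setminus X,J)\le|X|$, so $\kappa_D(I,J)\ge f(w)$.
Passing to subsets and using homogeneity, we obtain
\begin{equation}\label{eq:full}
 \rho(I,J)=\kappa_D(I,J)=|I|
\end{equation}
for all $I,J\subseteq U_0$ with $|I|=|J|\le f(w)$ and $I<J$ or $J<I$.

Let $U$ consist of the first $f(w)$ elements of $U_0$.
Let $Y,Y'\subseteq U$ have equal size, and let $X$ be a smaller set of vertices.
By~\eqref{eq:full}, fewer than $|Y|$ elements of $U_0\setminus U$ cannot be reached from $Y$ in $D-X$, and fewer than $|Y|$ cannot reach $Y'$.
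As $|U_0\setminus U|\ge2f(w)$, the set $X$ does not separate $Y$ from $Y'$.
So $U$ is well-linked, and we consider the wall that the algorithm finds for it.

Let $I_0$ consist of the first $m$ elements of $U$.
We claim that, for all $i\le m$ and $u\in I_0$,
\begin{equation}\label{eq:link}
\begin{aligned}
 \kappa_D(N(I_0),V(C_i))&\ge m, &\qquad \kappa_D(V(C_i),I_0)&\ge m,\\
 \kappa_D(N(u),V(C_i)\cup\{t\})&\ge2, & \kappa_D(V(C_1),\{t\})&\ge1.
\end{aligned}
\end{equation}
Let $|X|<m$.
Since $w\ge3m$, Corollary~\ref{cor:find} gives $m$-element sets $J,J'\subseteq U\setminus I_0$ such that, in $D-X$, every vertex of $J$ can reach $C_i$ and every vertex of $J'$ can be reached from $C_i$.
By~\eqref{eq:full} and Lemma~\ref{lem:upper}, there are paths in $D-X$ from $N(I_0)$ to $J$ and from $J'$ to $I_0$.
This proves the first two inequalities.
If $X$ is a single vertex separating $N(u)$ from $V(C_i)\cup\{t\}$, then it separates $N(u)$ from $\{v,t\}$ for $v\in J$.
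Lemma~\ref{lem:upper} then gives $\rho(\{u\},\{v\})=0$, contrary to~\eqref{eq:full}.
This proves the third inequality, and the fourth holds in every network.

There are $(m+1)^2$ inequalities in~\eqref{eq:link}, and at most $3m$ fences meet $I_0\cup N(I_0)$.
By Lemma~\ref{lem:reroute} and the choice of $w$, there is a fence $F$ disjoint from $I_0\cup N(I_0)$ such that all of~\eqref{eq:link} holds in $D_F$.
A set of fewer than $m$ vertices misses one of $C_1,\dots,C_m$, and each of these cycles passes through $\In$ and $\Out$.
Therefore
\[
 \kappa_{D_F}(N(I_0),\In)=m,\qquad \kappa_{D_F}(\Out,I_0)=m,\qquad \kappa_{D_F}(N(u),\In\cup\{t\})=2\quad(u\in I_0).
\]
By~\eqref{eq:plus}, applied to another fence, the cycles $C_1,\dots,C_m$ lie in one strong component of $D_F$.
This component can reach $t$.
It follows that $V(F)\subseteq V_F$ and $I_0\cup N(I_0)\subseteq V_F\cup\{t\}$, and that the paths just counted lie in $D_F^*$.

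By Lemma~\ref{lem:lower}, at a generic point of $\Pi(D_F^*)$ the matrix $H[\Out,I_0]$ is nonsingular and $B[I_0,\In]$ has rank at least $m/2=s+1$.
Let $I_1\subseteq I_0$ index $s+1$ independent rows of the latter.
Then there are three test polynomials, none vanishing identically on $\Pi(D_F^*)$, whose nonvanishing ensures that $A$ is nonsingular and that $B[I_1,\In]$ and $H[\Out,I_1]$ have rank $s+1$.
Each is nonzero at a point of $\mathcal L\cap\Pi(D_F^*)$, so all three are nonzero at a generic affine combination $b$ of these three points.

Lemma~\ref{lem:flex} now gives a set $I\subseteq I_1$ of size $s$ and a point $p$ with $\det A(p)\ne0$ and $g(B(p)[I,I])\ne0$.
This point is a linear combination of $\lambda+3$ points of $\mathcal L$.
Hence $(\det A)^{\deg g}g(B[I,I])$ belongs to $\mathcal P$, and $g(B(a')[I,I])\ne0$ at every good point $a'$.
By Lemma~\ref{lem:diag}, this contradicts $(*)$ for $S=I$.
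\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Construct the list of Proposition~\ref{prop:reduce}.
By Proposition~\ref{prop:G}, the formula is satisfiable if and only if $G\ne0$ for some member of the list.
Theorem~\ref{thm:test} with $q=6k$ decides this in polynomial time.
\end{proof}

It remains to derive the two corollaries.
Call a partial assignment \emph{balanced} if it assigns at least one variable and satisfies every clause containing an assigned variable.
The following argument goes back to Seymour~\cite{Sey}.

\begin{lemma}\label{lem:minimal}
A minimally unsatisfiable formula has no balanced partial assignment of its variables.
Moreover, its variables can be matched to distinct clauses containing them.
\end{lemma}

\begin{proof}
The clauses untouched by a balanced partial assignment form a proper subfamily.
They could be satisfied using the other variables, which is impossible.
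Now consider the real matrix with a row for each variable and a column for each clause, where the entries $1$ and $-1$ record positive and negative occurrences.
The signs of the coefficients in a linear dependency among its rows would give a balanced partial assignment.
So the rows are independent, and a nonzero maximal minor yields the matching.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hyper}]
Check that the hypergraph has deficiency $k$ and that its vertices can be matched to distinct edges containing them.
The second condition is necessary by Lemma~\ref{lem:minimal}.
If both hold, then the hypergraph and all its subfamilies have maximum deficiency at most $k$.
Apply Theorem~\ref{thm:main} to the hypergraph and to each hypergraph obtained by deleting one edge.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:L}]
We allow any matrix with at most $k$ more columns than rows.
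Delete the zero columns, and read the rest as a formula as in the proof of Lemma~\ref{lem:minimal}.
The absolute values of the entries can be chosen separately in each column.
So some matrix with the given sign pattern has dependent rows if and only if there is a balanced partial assignment.

If there are no rows, we accept.
If the variables cannot be matched to distinct clauses containing them, then the rows are dependent and we reject.
Otherwise the maximum deficiency is at most $k$, and Theorem~\ref{thm:main} applies to the formula and its subfamilies.
If the formula is satisfiable, we reject.
If not, we find a minimally unsatisfiable subfamily by deleting clauses one at a time.
Its set $V'$ of variables is nonempty.
By Lemma~\ref{lem:minimal}, it has at least $|V'|$ clauses, and no balanced partial assignment of the whole formula assigns a variable of $V'$.
Deleting the rows of $V'$ and the columns of this subfamily therefore preserves the answer, and leaves at most $k$ more columns than rows.
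We repeat this step at most $n$ times.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BHK} A. Bj\"orklund, T. Husfeldt, and P. Kaski, The shortest even cycle problem is tractable, \emph{Proc. STOC 2022}, 117--130.
\bibitem{BS} R. A. Brualdi and B. L. Shader, \emph{Matrices of Sign-Solvable Linear Systems}, Cambridge University Press, 1995.
\bibitem{FKS} H. Fleischner, O. Kullmann, and S. Szeider, Polynomial-time recognition of minimal unsatisfiable formulas with fixed clause-variable difference, \emph{Theoret. Comput. Sci.} 289 (2002), 503--516.
\bibitem{GKKW} M. Gorsky, K. Kawarabayashi, S. Kreutzer, and S. Wiederrecht, Packing even directed circuits quarter-integrally, arXiv:2311.16816.
\bibitem{JRST} T. Johnson, N. Robertson, P. D. Seymour, and R. Thomas, Directed tree-width, \emph{J. Combin. Theory Ser. B} 82 (2001), 138--154.
\bibitem{KK} K. Kawarabayashi and S. Kreutzer, The directed grid theorem, \emph{Proc. STOC 2015}, 655--664; full version arXiv:1411.5681.
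\bibitem{KKKX} K. Kawarabayashi, S. Kreutzer, O. Kwon, and Q. Xie, A half-integral Erd\H{o}s--P\'osa theorem for directed odd cycles, arXiv:2007.12257.
\bibitem{KLM} V. Klee, R. Ladner, and R. Manber, Signsolvability revisited, \emph{Linear Algebra Appl.} 59 (1984), 131--157.
\bibitem{KBK} H. Kleine B\"uning and O. Kullmann, Minimal unsatisfiability and autarkies, in: \emph{Handbook of Satisfiability}, IOS Press, 2009, Chapter 11.
\bibitem{Kul00} O. Kullmann, An application of matroid theory to the SAT problem, ECCC Report TR00-018, 2000.
\bibitem{Kul07} O. Kullmann, Polynomial time SAT decision for complementation-invariant clause-sets, and sign-non-singular matrices, \emph{Proc. SAT 2007}, LNCS 4501, 314--327.
\bibitem{KZ} O. Kullmann and X. Zhao, Bounds for variables with few occurrences in conjunctive normal forms, arXiv:1408.0629.
\bibitem{KPS} H. Kwon, B. Park, and Y. Sano, Every cubic graph has four total dominating sets covering each vertex at most twice, arXiv preprint, October 2026.
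\bibitem{Law} E. L. Lawler, Matroid intersection algorithms, \emph{Math. Programming} 9 (1975), 31--56.
\bibitem{Lov} L. Lov\'asz, Coverings and colorings of hypergraphs, \emph{Proc. 4th Southeastern Conference on Combinatorics, Graph Theory, and Computing} (1973), 3--12.
\bibitem{Mas} J. H. Mason, On a class of matroids arising from paths in graphs, \emph{Proc. London Math. Soc.} 25 (1972), 55--74.
\bibitem{McC00} W. McCuaig, Even dicycles, \emph{J. Graph Theory} 35 (2000), 46--68.
\bibitem{McC04} W. McCuaig, P\'olya's permanent problem, \emph{Electron. J. Combin.} 11 (2004), R79.
\bibitem{PS} P. Pant and R. Singh, Pfaffian recognition is in coRP, arXiv:2610.29817.
\bibitem{RW} R. Ramamurthi and D. B. West, Hypergraph extension of the Alon--Tarsi list coloring theorem, \emph{Combinatorica} 25 (2005), 355--366.
\bibitem{RST} N. Robertson, P. D. Seymour, and R. Thomas, Permanents, Pfaffian orientations, and even directed circuits, \emph{Ann. of Math.} 150 (1999), 929--975.
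\bibitem{Sey} P. D. Seymour, On the two-colouring of hypergraphs, \emph{Quart. J. Math. Oxford} 25 (1974), 303--312.
\bibitem{SV} A. Shpilka and I. Volkovich, Read-once polynomial identity testing, \emph{Comput. Complexity} 24 (2015), 477--532.
\bibitem{Sze} S. Szeider, Minimal unsatisfiable formulas with bounded clause-variable difference are fixed-parameter tractable, \emph{J. Comput. System Sci.} 69 (2004), 656--674.
\end{thebibliography}

\end{document}
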